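\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\widehat{G}}
\newcommand{\act}{\triangleright}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Commuting squares of integer index]{Compact Kac algebras and commuting squares of integer index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study connected commuting squares of finite dimensional von Neumann algebras with an arbitrary lower left corner. The associated subfactor comes from a compact Kac algebra exactly when its index is an integer. Up to amplification, it then comes from a product type action, and it is an intermediate inclusion of a vertex model subfactor. We also answer Banica's question on commuting squares with canonical traces: such a square need not be a square of fixed point algebras, but it becomes one after finitely many basic constructions.
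\end{abstract}

\maketitle

\section{Introduction}

Commuting squares and quantum groups are two of the main sources of subfactors. In this paper we determine how much of the first construction is accounted for by compact quantum groups of Kac type.

By a \emph{square} we mean a non-degenerate commuting square of finite dimensional von Neumann algebras
$$S=\begin{pmatrix}
X_0 &\subset & X_1\cr
\cup &\ &\cup\cr
Y_0 &\subset & Y_1\end{pmatrix}$$
whose trace is Markov for the four inclusions. Upward basic constructions produce rows $X_0^{(n)}\subset X_1^{(n)}$, with $X_i^{(0)}=Y_i$ and $X_i^{(1)}=X_i$. We write $S^{(n)}$ for the square formed by the rows $0$ and $n$.

We call $S$ \emph{factorial} if its vertical inclusions are proper and connected, and \emph{connected} if $Y_0\subset Y_1$ is connected as well. The limit row of a factorial square is an inclusion of hyperfinite $II_1$ factors, the \emph{vertical subfactor}. It does not change when $S$ is replaced by $S^{(n)}$. See \cite{js}, \cite{pp}. Basic examples are the vertex models, where $Y_0=\C$ and the other three algebras are full matrix algebras.

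Another family was introduced by Banica in \cite{ban}. Let $G$ be a compact quantum group of Kac type acting on $B_0\subset B_1$, and let its dual $\G$ act on $A_0\subset A_1$. These four algebras are finite dimensional and carry their \emph{canonical traces}, those coming from the regular representations. Then we have a square
$$\begin{matrix}
(B_0\otimes (A_1\rtimes\G ))^G &\subset &  (B_1\otimes (A_1\rtimes\G ))^G\cr
\cup &\ &\cup\cr
(B_0\otimes (A_0\rtimes\G ))^G &\subset & (B_1\otimes (A_0\rtimes\G ))^G\end{matrix}$$
which we call a \emph{fixed point square}. In the same way, if $\G$ acts outerly on the hyperfinite $II_1$ factor $R$ and $G$ is ergodic on the centers of $B_0$ and $B_1$, we have a \emph{fixed point subfactor} in the sense of \cite{kac}:
\begin{equation}\label{fps}
(B_0\otimes (R\rtimes\G ))^G\subset (B_1\otimes (R\rtimes\G ))^G.
\end{equation}

Banica proved in \cite{ban} that a square with $Y_0=\C$ is a fixed point square, and that its vertical subfactor has the form (\ref{fps}), with $B_0=\C$ and a product type action. Our main result removes the assumption on $Y_0$ as far as this is possible.

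\begin{theo}\label{main}
The vertical subfactor of a connected square $S$ has the form (\ref{fps}) if and only if its index is an integer. In that case $G$ can be chosen to have an inner faithful matrix model, and an amplification of the subfactor has the form (\ref{fps}) with an outer action of product type.

If $S$ has canonical traces, then no amplification is needed, it is enough that $S$ be factorial, and one can take $B_i=Y_i$.
\end{theo}

The necessity of an integer index is easy, and goes back to \cite{kac}. A square with $Y_0=\C$ has canonical traces, so the last assertion contains the main theorem of \cite{ban}.

Every fixed point square has canonical traces, and the converse is left as an open question in the introduction of \cite{ban}. Theorem \ref{main} rests on the following answer.

\begin{theo}\label{question}
(i) There is a square with canonical traces, with $Y_0=\C^2$ and with four connected inclusions, which is not a fixed point square.

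(ii) Let $S$ be any square with canonical traces. For all large $n$ the square $S^{(2n)}$ is a fixed point square, with $B_i=Y_i$, with $A_0=\C$ and with $A_1$ a full matrix algebra.
\end{theo}

One consequence does not mention quantum groups: vertex models are universal at integer index. An \emph{intermediate inclusion} of a subfactor $R\subset P$ is a pair of factors $N\subset M$ with $R\subset N\subset M\subset P$.

\begin{theo}\label{vertex}
For an inclusion of $II_1$ factors the following are equivalent, up to isomorphism.

(a) It is the vertical subfactor of a factorial square with canonical traces.

(b) It has the form (\ref{fps}), with an outer action of product type.

(c) It is an intermediate inclusion of the vertical subfactor of a vertex model.
\end{theo}

For instance, every hyperfinite subfactor of finite depth and integer index lies inside a vertex model subfactor (corollary \ref{depth}).

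The closest earlier work is \cite{ban}, together with \cite{ver} for vertex models. Tarrago and Wahl \cite{tw} later showed that all subfactor planar subalgebras of the graph planar algebra of $\C\subset B$ come from quantum groups. This is again the case $B_0=\C$. For general squares, see Kawahigashi \cite{kaw} on finite depth, and Bisch and Nicoar\u{a} \cite{bn} on arithmetic restrictions. Inclusions with canonical traces have recently been studied through their Pimsner--Popa bases by Bakshi and Bhat \cite{bb1}, \cite{bb2}.

Our method is to place a square containing $\C$ to the left of $S$, that is, to find an orthogonal complement to the subalgebra $Y_0$. This cannot always be done in $X_0$, but it can be done in $X_0^{(2n)}$. The reason is a theorem of Birkhoff--K\H{o}nig type: an integer matrix with large entries which satisfies the obvious linear conditions is the inclusion matrix of a quantum automorphism (theorem \ref{birk}).

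One natural statement remains open. We do not know whether the basic constructions in theorem \ref{question} (ii) can always be replaced by tensoring $S$ with a matrix algebra. We prove this only when $Y_0\subset X_0$ has a unitary orthonormal basis, which covers the case of a commutative $Y_0$ (proposition \ref{stable}).

In \S 2 we relate fixed point squares to complements and give the counterexample. The remaining assertions above are proved in \S 3. They use two appendices: \S 4, on quantum automorphisms, and \S 5, on corners of product type actions.

\section{Fixed point squares and complements}

Subalgebras are unital $*$-subalgebras, and a product of subspaces, such as $AB$, denotes the linear span of the products.

A faithful trace on $B=\oplus_iM_{m_i}$ is canonical when the traces of the minimal projections are proportional to the $m_i$. Equivalently, $\sum_lb_lb_l^*$ is a scalar, where $(b_l)$ is an orthonormal basis of $B$. Along a Markov inclusion with matrix $\Lambda$, the size vector is multiplied by $\Lambda^t$, and the trace vector by a multiple of $\Lambda^t$. Hence a square has canonical traces as soon as the trace of $Y_0$ is canonical.

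Let $G$ be a compact quantum group of Kac type. We denote by $H$ its Hopf $*$-algebra, with counit $\varepsilon$, antipode $\kappa=\kappa^{-1}$ and Haar trace $h$, and we use Sweedler's notation. An action of $G$ on a finite dimensional algebra $B$ is a trace preserving coaction $\beta:B\to B\otimes H$. An action of $\G$ on a tracial von Neumann algebra $A$ is a left $H$-module structure, by normal maps, such that
\begin{equation}\label{module}
\begin{gathered}
x\act (aa')=(x_{(2)}\act a)(x_{(1)}\act a'),\qquad x\act 1=\varepsilon(x)1,\\
(x\act a)^*=\kappa(x)^*\act a^*,\qquad \tr(x\act a)=\varepsilon(x)\tr(a).
\end{gathered}
\end{equation}
In the language of \cite{ban} this is a coaction of $\widehat{\mathbb H}_\sigma$. The crossed product $A\rtimes\G$ is the tracial von Neumann algebra generated by $A$ and $H$, with
$$xa=(x_{(2)}\act a)x_{(1)},\qquad \tr(ax)=\tr(a)h(x).$$
Its dual coaction is $\delta(ax)=ax_{(2)}\otimes x_{(1)}$. The action is \emph{outer} if $A'\cap(A\rtimes\G)=\C$. We put
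$$B\bx A=(B\otimes(A\rtimes\G))^G,$$
the fixed points being those of the map $b\otimes p\mapsto\delta(p)_{23}((\id\otimes\kappa)\beta(b))_{13}$.

A $*$-representation $\pi:H\to M_K$ is \emph{inner faithful} if its kernel contains no nonzero Hopf $*$-ideal \cite{ver}, \cite{bbi}. It is then called an inner faithful matrix model for $G$. Any $\pi$ defines an inner action on $M_K$ by
$$x\act a=\pi(x_{(2)})\,a\,\pi(\kappa(x_{(1)})).$$
Let $\pi_n=\pi\otimes\bar\pi\otimes\pi\otimes\cdots$, with $n$ factors, formed with the opposite comultiplication. The algebras $R_n=M_K^{\otimes n}$ with the inner actions of the $\pi_n$ form the Jones tower of $\C\subset M_K$, with invariant Jones projections. For $K\geq2$ the limit action on $R$ is the \emph{product type action} of $\pi$.

We shall use four results from \cite{ban}.

\smallskip
(F1) (Proposition 2.1.) The algebra $B\bx A$ is spanned by the products $(1\otimes a)\beta(b)$. Identifying $a$ with $1\otimes a$ and $b$ with $\beta(b)$, we have
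\begin{equation}\label{rule}
ba=(b_{(1)}\act a)b_{(0)},\qquad \tr(ab)=\tr(a)\tr(b).
\end{equation}

(F2) (Theorem 2.1 and proposition 2.2.) For equivariant inclusions of finite dimensional algebras with canonical traces, the algebras $B_i\bx A_j$ form a square with canonical traces. In each variable, $\bx$ takes a basic construction with invariant Jones projection to a basic construction.

(F3) (Lemma 3.1.) If $G$ acts on $M_n$ by conjugation with a unitary corepresentation, and $\G$ acts on $M_K$ by an inner action, then $\C$, $M_n$, $M_K$, $M_n\bx M_K$ form a vertex model.

(F4) (Theorem 5.1.) If $\pi$ is inner faithful and contains the counit, then its product type action is outer.

\begin{defi}
Let $B\subset X$ be an inclusion of finite dimensional algebras with canonical traces. A complement of $B$ in $X$ is a subalgebra $A\subset X$ such that $\tr(ab)=\tr(a)\tr(b)$ for all $a\in A$, $b\in B$, and $\dim A\cdot\dim B=\dim X$.
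\end{defi}

In this situation the multiplication maps $A\otimes B\to X$ and $B\otimes A\to X$ are unitaries. An orthonormal basis $(a_s)$ of $A$ is a Pimsner--Popa basis of $X$ over $B$. So $\sum_sa_sa_s^*$ is the scalar index of $B\subset X$, and the trace of $A$ is canonical.

Part (i) of the next statement is essentially theorem 3.1 (i) of \cite{ban}. We give a direct proof, because we need part (ii).

\begin{theo}\label{compl}
Let $A$ be a complement of $B$ in $X$. There are a compact quantum group $G$ of Kac type, an action of $G$ on $B$ and an action of $\G$ on $A$ with the following properties.

(i) There is a trace preserving isomorphism $X\simeq B\bx A$ which is the identity on $A$ and on $B$. The formula $\pi(x)a=x\act a$ defines an inner faithful $*$-representation $\pi:H\to\cL(A)$ containing the counit.

(ii) A subalgebra $B_0\subset B$ with $B_0A\subset AB_0$ is invariant. A subalgebra $A_0\subset A$ with $BA_0\subset A_0B$ is invariant.
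\end{theo}

\begin{proof}
Step I. Put $\varphi_{st}(b)=E_B(a_s^*ba_t)$, so that $ba_t=\sum_sa_s\varphi_{st}(b)$. This defines a unital $*$-morphism $\varphi:B\to B\otimes\cL(A)$, and
$$\tr(\varphi_{st}(b))=\tr(b\,a_ta_s^*)=\delta_{st}\tr(b).$$
By the universal property of the quantum automorphism group of $(B,\tr)$ \cite{wang}, \cite{aut}, the map $\varphi$ comes from a $*$-representation of the Hopf $*$-algebra of that quantum group. Let $H$ be the quotient by the largest Hopf $*$-ideal contained in the kernel. We get a compact quantum group $G$ of Kac type, an action $\beta$ on $B$, and an inner faithful $\pi:H\to\cL(A)$ with $\varphi=(\id\otimes\pi)\beta$.

If $(b_l)$ is an orthonormal basis of $B$ made of self-adjoint elements, write $\beta(b_l)=\sum_pb_p\otimes v_{pl}$. Then $v$ is unitary, $v_{pl}^*=v_{pl}$ and $\kappa(v_{pl})=v_{lp}$. The $v_{pl}$ generate $H$ as an algebra.

Step II. Define $x\act a=\pi(x)a$. By the definition of $\varphi$, the relations (\ref{rule}) hold in $X$. Comparing $b(aa')$ with $(ba)a'$, and $b1$ with $1b$, gives the first two identities of (\ref{module}) for $x=v_{pl}$. The elements $x$ satisfying these identities form an algebra, so the identities hold on all of $H$. In particular $\pi$ contains the counit.

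Since $\pi$ is a $*$-representation, we have
$$\tr(x\act a)=\langle a,\pi(x^*)1\rangle=\varepsilon(x)\tr(a).$$
Together with multiplicativity this gives $\tr((x\act a)a')=\tr(a(\kappa(x)\act a'))$. Using again that $\pi$ is a $*$-representation, we get $(x\act a)^*=\kappa(x)^*\act a^*$.

Thus $\G$ acts on $A$. Both $X$ and $B\bx A$ are isomorphic to $A\otimes B$ through multiplication, and both satisfy (\ref{rule}). This proves (i).

Step III. Choose the basis $(b_l)$ so that it contains a basis of $B_0$. The assumption $B_0A\subset AB_0$ means that $\pi(v_{pl})=0$ for $b_l\in B_0$ and $b_p\perp B_0$. A block triangular unitary matrix is block diagonal, so $\pi$ vanishes on both off-diagonal blocks of $v$. The entries of these two blocks generate a Hopf $*$-ideal, so they are zero by inner faithfulness. Hence $B_0$ is invariant.

Finally, $BA_0\subset A_0B$ means that all the $\pi(v_{pl})$ preserve $A_0$. Then $\pi(H)$ preserves $A_0$.
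\end{proof}

Together with (F1), this gives an intrinsic description of fixed point squares.

\begin{coro}\label{crit}
A square $S$ with canonical traces is a fixed point square if and only if there are subalgebras $A_0\subset A_1$ and $B_0\subset B_1$ of $X_1$, with canonical traces, such that $A_1$ is a complement of $B_1$ in $X_1$, and $Y_i=A_0B_i$, $X_i=A_1B_i$ for $i=0,1$.
\end{coro}

The case $A_0=\C$ is the one we shall use for subfactors.

\begin{prop}\label{left}
Let $S$ be a square with canonical traces, and let $A$ be a complement of $Y_0$ in $X_0$.

(i) $S$ is the fixed point square of $Y_0\subset Y_1$ and $\C\subset A$, for a quantum group $G$ with an inner faithful matrix model.

(ii) If $S$ is factorial, then $G$ is ergodic on the centers of $Y_0$ and $Y_1$, and the vertical subfactor is $Y_0\bx R\subset Y_1\bx R$, for an outer product type action of $\G$ on $R$.
\end{prop}

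\begin{proof}
(i) For $a\in A$ we have $E_{Y_1}(a)=E_{Y_0}(a)=\tr(a)$. Also $X_1=X_0Y_1=AY_1$. So $A$ is a complement of $Y_1$ in $X_1$, and theorem \ref{compl} applies. The subalgebra $Y_0$ is invariant because $AY_0=X_0$ is an algebra.

(ii) By (\ref{module}), the inner action of $\pi$ on $\cL(A)$ extends the action on $A$ and fixes the projection onto $\C1$. By (F2), $S^{(2)}$ is the fixed point square of $Y_0\subset Y_1$ and $\C\subset\cL(A)$. By (F2) again, the rows of the tower of $S^{(2)}$ are $Y_0\bx R_n\subset Y_1\bx R_n$, where $R_n=\cL(A)^{\otimes n}$. Their limit is $Y_0\bx R\subset Y_1\bx R$, for the product type action of $\pi$. This action is outer by (F4).

By (\ref{rule}), a fixed element of $Z(Y_i)$ is central in the factor $Y_i\bx R$. So it is a scalar.
\end{proof}

\begin{proof}[Proof of theorem \ref{question} (i)]
Let $\Gamma=\mathfrak A_6$ be the alternating group on the six edges of a tetrahedron. Let $\Gamma_1\simeq\mathfrak A_5$ be the stabiliser of an edge, and let $\Gamma_2\simeq\mathfrak A_4$ be the rotation group of the tetrahedron. The latter consists of even permutations, being generated by elements of order $3$.

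Since $\Gamma_2$ is transitive on edges, $\Gamma=\Gamma_1\Gamma_2$, and $\Gamma_0=\Gamma_1\cap\Gamma_2$ has order $2$. Hence
$$\begin{matrix}
\C\Gamma_2 &\subset & \C\Gamma\cr
\cup &\ &\cup\cr
\C\Gamma_0 &\subset & \C\Gamma_1\end{matrix}$$
is a square with canonical traces. In each of the four inclusions the smaller group contains no nontrivial normal subgroup of the larger one. So the inclusions are connected.

Suppose that this is a fixed point square. Then $\dim A_0\cdot\dim B_0=2$, so $A_0=\C$ or $B_0=\C$. By (F1), $\C\Gamma_0$ then has a complement $A$ in $\C\Gamma_j$, for $j=2$ or $j=1$ respectively.

Regard $\C$ as an $A$-module through the augmentation, and consider the representation $\C\Gamma_j\otimes_A\C$ of $\Gamma_j$. As $\C\Gamma_j$ is a free right $A$-module with basis $\Gamma_0$, this representation has dimension $2$ and restricts to the regular representation of $\Gamma_0$. It maps onto the trivial representation. So it equals $1\oplus\chi$, where $\chi$ is a character of $\Gamma_j$ which is nontrivial on $\Gamma_0$. This is impossible, because the involutions of $\mathfrak A_4$ and of $\mathfrak A_5$ lie in the commutator subgroups.
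\end{proof}

This obstruction disappears when matrices are allowed.

\begin{prop}\label{stable}
Let $S$ be a square with canonical traces. If $X_0$ has an orthonormal basis over $Y_0$ consisting of $k$ unitaries, then $S\otimes M_k$ is a fixed point square.
\end{prop}

\begin{proof}
Index the basis as $(w_t)_{t\in\Z_k}$, and put $U=\sum_tw_{t+1}^*w_t\otimes e_{t+1,t}$. Then
$$U^r=\sum_tw_{t+r}^*w_t\otimes e_{t+r,t}.$$
So $U$ is a unitary with $U^k=1$, and $E_{Y_0\otimes M_k}(U^r)=0$ for $0<r<k$. Thus $U$ generates a complement of $Y_0\otimes M_k$ in $X_0\otimes M_k$, and proposition \ref{left} applies.
\end{proof}

By theorem B of \cite{bb1}, an inclusion with canonical traces has such a basis whenever the smaller algebra is commutative.

\section{Commuting squares of integer index}

\begin{lemm}\label{high}
Let $Y\subset X$ be an inclusion of finite dimensional algebras with canonical traces, with Jones tower $(X^{(n)})$, where $X^{(0)}=Y$. Then $k=\dim X/\dim Y$ is an integer, and for all large $n$ the algebra $Y$ has a complement in $X^{(2n)}$ which is isomorphic to $M_{k^n}$.
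\end{lemm}

\begin{proof}
Let $m$ be the size vector of $Y$, let $V$ be the inclusion matrix, and put $T=VV^t$. The trace vectors of $Y$ and $X$ are $m/\dim Y$ and $V^tm/\dim X$, so $Tm=km$. Thus $k$ is a rational algebraic integer, hence an integer. The case $k=1$ is trivial, so assume $k>1$.

The inclusion $Y\subset X^{(2n)}$ has matrix $T^n$, and the size vector of $X^{(2n)}$ is $T^nm=k^nm$. So $X^{(2n)}\simeq Y\otimes M_{k^n}$, with the canonical trace.

The matrix $T$ is block diagonal, with one block for each connected component of $V$. Each block is irreducible with positive diagonal, hence primitive, and has Perron--Frobenius eigenvalue $k>1$. So all the entries of all the diagonal blocks of $T^n$ tend to infinity.

For large $n$, apply theorem \ref{birk} to each block, and take the sum over the corresponding summands of $Y$. We get a unital $*$-morphism
$$\varphi:Y\to Y\otimes M_{k^n},\qquad(\tr\otimes\id)\varphi(y)=\tr(y)1,$$
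with inclusion matrix $T^n$. The trace condition says that $1\otimes M_{k^n}$ is a complement of $\varphi(Y)$. Two unital embeddings with the same inclusion matrix are unitarily conjugate, so $Y$ also has such a complement in $X^{(2n)}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{question} (ii)]
Apply lemma \ref{high} to $Y_0\subset X_0$, and then proposition \ref{left} (i) to $S^{(2n)}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $N\subset M$ be the vertical subfactor of $S$. Its index is $\lambda=\|\Lambda\|^2$, where $\Lambda$ is the inclusion matrix of $Y_0\subset Y_1$.

Step I. Suppose that $N\subset M$ has the form (\ref{fps}). By (F1), an orthonormal basis of $B_i$ is an orthonormal basis of $B_i\bx R$ over $R$. So $\lambda=\dim B_1/\dim B_0$ is rational. Being an algebraic integer, it is an integer.

Step II. Suppose that $S$ is factorial with canonical traces. For large $n$, lemma \ref{high} shows that proposition \ref{left} applies to $S^{(2n)}$. This square has bottom row $Y_0\subset Y_1$ and vertical subfactor $N\subset M$. Hence $N\subset M$ is $Y_0\bx R\subset Y_1\bx R$, for an outer product type action of the dual of a quantum group with an inner faithful matrix model. This proves the last assertion of the theorem.

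Step III. Suppose that $S$ is connected and that $\lambda$ is an integer. Let $d$ and $t$ be the size vector and the trace vector of $Y_0$. Then $t$ is the Perron--Frobenius vector of the irreducible integer matrix $\Lambda\Lambda^t$, for the integer eigenvalue $\lambda$. So $t$ is proportional to an integer vector $\mu$, which we may choose with $\mu_i\geq d_i$ for all $i$.

For $r$ large, let $p\in Y_0\otimes M_r$ be a projection of rank $\mu_i$ in the $i$-th block, and put $\widetilde S=p(S\otimes M_r)p$. As $p$ has full central support, $\widetilde S$ is a square with the same inclusion matrices as $S$, and its tower is the reduction by $p$ of the tower of $S\otimes M_r$. So its vertical subfactor is the amplification of $N\subset M$ by
$$c=\sum_i\mu_it_i\geq1.$$
The lower left corner of $\widetilde S$ has size vector $\mu$ and trace vector proportional to $\mu$. Thus $\widetilde S$ has canonical traces. By Step II, the amplified subfactor is $B_0\bx R\subset B_1\bx R$, for an outer product type action.

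Step IV. It follows that $N\subset M$ is the reduction of $B_0\bx R\subset B_1\bx R$ by any projection of trace $1/c$ in the smaller factor. Take the projection $f\in R$ given by theorem \ref{corner}. As $f$ is fixed by the dual coaction,
$$f(B_i\bx R)f=(B_i\otimes f(R\rtimes\G)f)^G=(B_i\otimes(fRf\rtimes\G))^G,$$
for an outer action of $\G$ on $fRf\simeq R$. So $N\subset M$ has the form (\ref{fps}).
\end{proof}

\begin{proof}[Proof of theorem \ref{vertex}]
The implication (a)$\Rightarrow$(b) is Step II above.

(b)$\Rightarrow$(c). Let $v$ be the unitary corepresentation on $L^2(B_1)$ given by the action. Conjugation by $v$ is an action on $\cL(B_1)$ which extends the action on $B_1$. So we have
$$R\subset B_0\bx R\subset B_1\bx R\subset\cL(B_1)\bx R.$$
By (F2) and (F3), $R\subset\cL(B_1)\bx R$ is the vertical subfactor of a vertex model.

(c)$\Rightarrow$(a). Consider a vertex model with bottom row $\C\subset B$, top row $A\subset X$ and vertical subfactor $R\subset P$. Multiplication identifies $L^2(P)$ with $L^2(B)\otimes L^2(R)$, and $Be_RB=\cL(B)$ acts on the first leg. A basic construction to the right gives a square with bottom row $\C\subset\cL(B)$ and vertical subfactor $R\subset\langle P,e_R\rangle$. Ocneanu's compactness theorem \cite[\S 5.7]{js} says that
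$$R'\cap\langle P,e_R\rangle=A'\cap\cL(B).$$

Let $Q$ be an intermediate factor. Its Jones projection $e_Q$ belongs to this relative commutant, so $E_Q(B)\subset B$. Therefore $C=E_Q(B)=Q\cap B$ is a subalgebra, and
$$Q=CR,\qquad Q\cap X=E_Q(BA)=CA.$$
An orthonormal basis $(c_l)$ of $C$ is a basis of $Q$ over $R$. So $\sum_lc_lc_l^*=[Q:R]$ is a scalar, and the trace of $C$ is canonical.

Now let $Q_0\subset Q_1$ be two intermediate factors, with corresponding algebras $C_0\subset C_1$. Since $C_iA=Q_i\cap X$ is an algebra, $C_i$ is invariant under the quantum group of theorem \ref{compl}. By (F2), the rows $C_0\subset C_1$ and $C_0A\subset C_1A$ form a square with canonical traces, whose limit row is $C_0R\subset C_1R$, that is, $Q_0\subset Q_1$. An element of $Z(C_i)\cap Z(C_iA)$ commutes with the vertical Jones projections, so it is central in $Q_i$ and is a scalar. Thus the square is factorial.
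\end{proof}

As in \cite{kac}, the standard invariant can now be read off from the quantum group.

\begin{coro}
Let $S$ be a connected square of integer index, and let $G$ and $B_0\subset B_1$ be as in theorem \ref{main}. Extend the action to the Jones tower $(B_j)$, fixing the Jones projections. Then the standard invariant of the vertical subfactor is the lattice $(B_i'\cap B_j^G)_{i\leq j}$.
\end{coro}

\begin{proof}
Amplifications do not change the standard invariant, so we may assume that the action on $R$ is of product type. By (F2) the Jones tower is then $(B_j\bx R)$. By outerness the commutant of $R$ in $B_j\otimes(R\rtimes\G)$ is $B_j\otimes1$, so $R'\cap(B_j\bx R)=B_j^G$. It remains to observe that $B_i\bx R$ is generated by $B_i$ and $R$.
\end{proof}

\begin{coro}\label{depth}
Every hyperfinite subfactor of finite depth and integer index satisfies the three conditions of theorem \ref{vertex}.
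\end{coro}

\begin{proof}
We may assume that the index is not $1$. By Popa's theorem \cite{popa}, the subfactor is the vertical subfactor of a connected square, and is determined by its standard invariant. So it is isomorphic to its amplifications, and theorem \ref{main} gives (b).
\end{proof}

\section{Appendix I: Inclusion matrices of quantum automorphisms}

Let $B=\oplus_{i=1}^sM_{m_i}$, with its canonical trace, which is proportional to $\sum_im_i\Tr_i$. A \emph{quantum automorphism} of $B$ of dimension $K$ is a unital $*$-morphism
$$\varphi:B\to B\otimes M_K,\qquad(\tr\otimes\id)\varphi(b)=\tr(b)1.$$
The entry $T_{ij}$ of its inclusion matrix is the rank, in the $j$-th block, of the image of a minimal projection of the $i$-th block. Unitality and the trace condition give
\begin{equation}\label{margins}
T^tm=Km,\qquad Tm=Km.
\end{equation}

Let $\cO$ be the additive group of integer $s\times s$ matrices satisfying (\ref{margins}) for some $K\in\Z$. Call $T\in\cO$ \emph{realisable} if it is zero or the inclusion matrix of a quantum automorphism. Taking direct sums, we see that realisable matrices are stable under addition.

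For commutative $B$, K\H{o}nig's theorem says that every nonnegative matrix in $\cO$ is a sum of permutation matrices, hence realisable. For general $B$ we have the following result, where $D=\prod_im_i^2$.

\begin{theo}\label{birk}
Every matrix in $\cO$ whose entries are all at least $s^4D^2$ is realisable.
\end{theo}

We start from the known fact that a unitary error basis gives a quantum bijection between $M_n$ and a set of $n^2$ points \cite{mrv}, \cite{behy}. Composing such bijections with permutations of the points will realise the multiples of $D$. To reach the other matrices we allow the permutation to be controlled by the tensor legs which are not in use.

Let $\Omega_i=\Z_{m_i}\times\Z_{m_i}$ and $\Omega=\bigsqcup_i\Omega_i$. For $\omega\in\Omega_i$, let $W_\omega\in M_{m_i}$ be the Weyl (clock and shift) unitary. Let $f_\omega\in M_{m_i}\otimes M_{m_i}$ be the projection onto the line spanned by $\sum_aW_\omega e_a\otimes e_a$. We have the standard identities
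\begin{equation}\label{weyl}
\sum_{\omega\in\Omega_i}W_\omega xW_\omega^*=m_i\Tr(x)1,\qquad
\sum_{\omega\in\Omega_i}f_\omega=1,\qquad
m_i(\Tr\otimes\id)f_\omega=1.
\end{equation}

Consider the set
$$J=\prod_{i=1}^s\{1,\ldots,m_i\}\times\prod_{j=1}^s\{1,\ldots,m_j\},$$
which has $D$ elements. Its coordinates, and the corresponding tensor legs of $\ell^2(J)$, are labelled $1,\ldots,s,1',\ldots,s'$. For a family $\sigma=(\sigma_z)_{z\in J}$ of permutations of $\Omega$, put
$$J_{\omega\eta}=\{z\in J\mid\sigma_z(\omega)=\eta\}.$$
We call $\sigma$ \emph{admissible} if, for all $i,j$ and all $\omega\in\Omega_i$, $\eta\in\Omega_j$, membership in $J_{\omega\eta}$ does not depend on the coordinates $i$ and $j'$. Constant families are admissible.

\begin{lemm}\label{control}
If $\sigma$ is admissible, then the matrix
$$T(\sigma)_{ij}=\frac1{m_im_j}\sum_{z\in J}|\sigma_z(\Omega_i)\cap\Omega_j|$$
is realisable. Its entries are at most $D$.
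\end{lemm}

\begin{proof}
Let $p_{\omega\eta}$ be the projection of $\ell^2(J)$ onto $\ell^2(J_{\omega\eta})$. Then $\sum_\omega p_{\omega\eta}=1$ and $\sum_\eta p_{\omega\eta}=1$. For $\omega\in\Omega_i$, $\eta\in\Omega_j$ and $b=(b_i)\in B$, define an operator on $\C^{m_j}\otimes\ell^2(J)$ by
$$\varphi_{\omega\eta}(b)=(f_\eta)_{0j'}\,(W_\omega b_iW_\omega^*)_i\,p_{\omega\eta}.$$
The outer subscripts indicate legs, and $0$ is the leg $\C^{m_j}$. By admissibility the three factors act on disjoint sets of legs. So $\varphi_{\omega\eta}$ is a $*$-morphism, which sends $1$ to the projection $(f_\eta)_{0j'}\,p_{\omega\eta}$.

For fixed $j$, these projections add up to $1$ as $\omega$ runs over $\Omega$ and $\eta$ over $\Omega_j$. They are therefore mutually orthogonal, and
$$\varphi(b)_j=\sum_{\eta\in\Omega_j}\sum_{\omega\in\Omega}\varphi_{\omega\eta}(b)$$
defines a unital $*$-morphism $\varphi:B\to B\otimes M_D$. By (\ref{weyl}),
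\begin{align*}
\sum_jm_j(\Tr\otimes\id)\varphi(b)_j
&=\sum_i\sum_{\omega\in\Omega_i}(W_\omega b_iW_\omega^*)_i\sum_{\eta\in\Omega}p_{\omega\eta}\\
&=\sum_im_i\Tr(b_i)1.
\end{align*}
Thus $\varphi$ is a quantum automorphism.

Let $e$ be a minimal projection in the $i$-th block, and let $\omega\in\Omega_i$, $\eta\in\Omega_j$. Then $\varphi_{\omega\eta}(e)$ has rank one on the legs $0,j'$, rank one on the leg $i$, and rank $|J_{\omega\eta}|/(m_im_j)$ on the remaining legs. Summing over $\omega$ and $\eta$ gives $T(\sigma)_{ij}$. The bound on the entries follows from $\min(m_i^2,m_j^2)\leq m_im_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{birk}]
If $g=\gcd(m_i)$, then $B=\widetilde B\otimes M_g$. A quantum automorphism of $\widetilde B$, tensored with the identity of $M_g$, gives one of $B$ with the same inclusion matrix. So we may assume that $g=1$.

Step I. We show that $DT$ is realisable for every nonnegative $T\in\cO$. The integers $c_{ij}=m_im_jT_{ij}$ have row sums $K|\Omega_i|$ and column sums $K|\Omega_j|$. Take a bipartite multigraph on two copies of $\Omega$, with $c_{ij}$ edges from $\Omega_i$ to $\Omega_j$, and distribute the endpoints evenly within each $\Omega_i$ on each side. This graph is $K$-regular, so by K\H{o}nig's theorem it is a union of $K$ perfect matchings.

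View these matchings as constant families $\tau_1,\ldots,\tau_K$. Then
$$\sum_lT(\tau_l)_{ij}=\frac{Dc_{ij}}{m_im_j}=DT_{ij},$$
and lemma \ref{control} applies.

Step II. Put $w_{ip}=m_pe_i-m_ie_p\in\Z^s$. We show that for $i<p$ and $j<q$ the matrix $w_{ip}w_{jq}^t$ is a difference of two matrices given by lemma \ref{control}.

Choose $\omega\in\Omega_i$, $\omega_1\in\Omega_p$, $\eta\in\Omega_j$, $\eta_1\in\Omega_q$, and a permutation $\tau$ of $\Omega$ with $\tau(\omega)=\eta$ and $\tau(\omega_1)=\eta_1$. Let $J_0\subset J$ be the set where all the coordinates other than $i,p,j',q'$ are equal to $1$. It has $m_im_pm_jm_q$ elements. Put
$$\sigma_z=\begin{cases}\tau\circ(\omega\ \omega_1)&\text{if }z\in J_0,\\ \tau&\text{otherwise.}\end{cases}$$
Then $J_{\omega\eta_1}=J_{\omega_1\eta}=J_0$ and $J_{\omega\eta}=J_{\omega_1\eta_1}=J\setminus J_0$. For every other pair of points the corresponding set is $J$ or empty. So $\sigma$ is admissible.

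The nonzero entries of $T(\tau)-T(\sigma)$ are $m_pm_q$ at $(i,j)$, $m_im_j$ at $(p,q)$, $-m_pm_j$ at $(i,q)$ and $-m_im_q$ at $(p,j)$. Thus $T(\tau)-T(\sigma)=w_{ip}w_{jq}^t$.

Step III. We show that the identity matrix and the matrices $w_{ip}w_{jq}^t$ generate $\cO$. Choose $a\in\Z^s$ with $m^ta=1$, and put $Q=1-am^t$. Its columns are
$$Qe_i=e_i-m_ia=\sum_pa_pw_{ip}.$$
If $T\in\cO$, then $T_0=T-K1$ satisfies $T_0m=T_0^tm=0$. Therefore
$$T_0=QT_0Q^t=\sum_{i,j}(T_0)_{ij}(Qe_i)(Qe_j)^t,$$
which is an integer combination of the matrices $w_{ip}w_{jq}^t$.

Step IV. By Steps II and III, $\cO$ is generated by at most $1+2\binom s2^2\leq s^4$ realisable matrices, with entries at most $D$. Let $T$ be as in the statement. Write it as an integer combination of these generators, and reduce the coefficients modulo $D$ to the range $0,\ldots,D-1$. We get
$$T=F+DT',$$
where $T'\in\cO$, and $F$ is realisable with entries at most $s^4D^2$. The assumption on $T$ shows that $T'$ is nonnegative. So $DT'$ is realisable by Step I, and then so is $T$.
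\end{proof}

\section{Appendix II: Corners of product type actions}

An action of $\G$ on $R$ need not fix any nontrivial projection, and reduction by a projection gives in general only a cocycle action. For product type actions this difficulty does not arise.

\begin{theo}\label{corner}
Consider an outer product type action of $\G$ on $R$, and let $0<t\leq1$. There are a projection $f\in R$ of trace $t$, an outer action of $\G$ on $fRf$, and an isomorphism
$$f(R\rtimes\G)f\simeq fRf\rtimes\G$$
which is the identity on $fRf$ and intertwines the dual coactions.
\end{theo}

\begin{proof}
We may assume $t<1$. Put $P=R\rtimes\G$, and let $R_n=M_K^{\otimes n}$ and $\pi_n:H\to R_n$ be as in \S 2.

Step I. Define $\theta_n:H\to P$ by
$$\theta_n(x)=\pi_n(\kappa(x_{(2)}))\,x_{(1)},$$
so that $x=\pi_n(x_{(2)})\theta_n(x_{(1)})$. For $a\in R_n$, the commutation rule of the crossed product gives
$$\theta_n(x)a=\pi_n(\kappa(x_{(4)}))\,\pi_n(x_{(3)})\,a\,\pi_n(\kappa(x_{(2)}))\,x_{(1)}=a\,\theta_n(x).$$
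So $\theta_n(H)$ commutes with $R_n$. It follows that
$$\theta_n(xy)=\pi_n(\kappa(y_{(2)}))\,\theta_n(x)\,y_{(1)}=\theta_n(x)\theta_n(y).$$
It also follows that $x_{(1)}\pi_n(\kappa(x_{(2)}))=\theta_n(x)$, and applying this to $x^*$ gives $\theta_n(x)^*=\theta_n(x^*)$. Thus $\theta_n$ is a unital $*$-morphism. From its definition we have
\begin{equation}\label{equiv}
\delta(\theta_n(x))=\theta_n(x_{(2)})\otimes x_{(1)}.
\end{equation}

Step II. Expand $t=\sum_{n\geq1}c_nK^{-n}$ in base $K$. Choose inductively mutually orthogonal projections $f_n\in R_n$ of trace $c_nK^{-n}$, and put
$$f=\sum_nf_n,\qquad\theta(x)=\sum_nf_n\theta_n(x).$$
The second sum converges strongly, because $f_n$ commutes with $\theta_n(H)$ and $\|\theta_n(x)\|$ is bounded by the universal $C^*$-norm of $x$. So $\theta:H\to fPf$ is a unital $*$-morphism, and it satisfies (\ref{equiv}).

Step III. We conclude by the usual argument of Landstad duality, for which see \cite{vv}. The fixed point algebra of $\delta$ on $fPf$ is $fRf$. For $r\in fRf$ put
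$$x\act' r=\theta(x_{(2)})\,r\,\theta(\kappa(x_{(1)})).$$
By (\ref{equiv}), the image of this element under $\delta$ is
$$\theta(x_{(4)})\,r\,\theta(\kappa(x_{(1)}))\otimes x_{(3)}\kappa(x_{(2)})=(x\act' r)\otimes1.$$
So $x\act' r\in fRf$. The identities (\ref{module}) are immediate, and $\theta(x)r=(x_{(2)}\act' r)\theta(x_{(1)})$. Applying the expectation $(\id\otimes h)\delta$ gives $\tr(r\theta(x))=\tr(r)h(x)$.

The elements $q\in fPf$ with $\delta(q)$ in the algebraic tensor product $fPf\otimes H$ form a weakly dense subalgebra. Through $\theta$ and $\delta$, this subalgebra is a Hopf module over $H$ with the opposite comultiplication. By the fundamental theorem on Hopf modules, it equals $fRf\cdot\theta(H)$. Hence $fPf$ is the crossed product of $fRf$ by the action $\act'$, and the restriction of $\delta$ is the dual coaction.

Finally, $(fRf)'\cap fPf=f(R'\cap P)=\C f$, so the new action is outer.
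\end{proof}

\end{document}
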